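\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\sA{\mathscr A}
\newcommand\sB{\mathscr B}
\newcommand\sC{\mathscr C}
\newcommand\sD{\mathscr D}
\newcommand\cU{\mathcal U}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\CC{\mathbb C}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Density large deviations conditioned on the current]
{Modified algebraic Bethe ansatz for the open exclusion process:
large deviations of the density conditioned on the current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large deviation functional of the density for the symmetric simple
exclusion process between two reservoirs, biased by its time-integrated current. The result
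holds for every value of the bias. It is a convex variational problem over an infinite
sequence of monotone profiles, which collapses to the formula of Derrida, Lebowitz and Speer
at zero bias. The main step is to write the leading eigenvector as a modified Bethe vector,
whose off-shell structure becomes a Riccati equation for long chains.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric simple exclusion process (SSEP) between two reservoirs is a reference model
for fluctuations out of equilibrium, and two of its large deviation functions are known
exactly. The first governs the density profile in the steady state. It was found by Derrida,
Lebowitz and Speer (DLS) \cite{DLS} and recovered from the macroscopic fluctuation theory
(MFT) \cite{BDGJL,MFT}. It is nonlocal, and involves an optimization over one monotone
auxiliary profile. The second governs the current integrated over a long time \cite{DDR,BD}.

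These two results lead to a joint question: how likely is a given density profile when the
system is known to carry an atypical current? The statistics of the current only need the
leading eigenvalue of a biased generator. The joint question needs its leading eigenvectors.

Partial answers exist. The first correlation functions of the right eigenvector were
computed as truncated series in \cite{DDR}, and the Gaussian fluctuations around the optimal
profile were diagonalized in \cite{ILW}. For the asymmetric process, a matrix product
construction gives the eigenvectors order by order in the bias \cite{Laz}, see also
\cite{LP}. The question itself was studied by Derrida and Sadhu \cite{DS2}, who reduced it to
Hamilton--Jacobi equations, solved it for independent particles, and treated the SSEP
perturbatively. To our knowledge, the functional has remained unknown for a general bias.

The biased generator is an XXX chain with two non-parallel boundary fields, which break the
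$U(1)$ symmetry. Its spectrum obeys an inhomogeneous T-Q equation \cite{CYSW,Nep}, and its
eigenvectors are given by the modified algebraic Bethe ansatz (MABA) \cite{BC}. The decisive
step of the MABA was proved, for the XXZ chain, by Avan, Belliard, Grosjean and Pimenta
\cite{ABGP}. They pass to the separation of variables (SoV) basis of the modified creation
operator, where a residue identity converts an additional creation operator into the
inhomogeneous term.

Here we use this idea to answer the joint question, for all values of the bias, all reservoir
densities in $(0,1)$ and all contact rates. Put $\sigma(z)=1/(1+e^{-z})$. To a density profile
$\rho$ on $[0,1]$ we attach a sequence of monotone functions $\varphi_1,\varphi_2,\dots$,
called layers, which solve
\begin{equation}\label{layers}
\varphi_n''=(\varphi_n')^2\,(\rho_n-\rho_{n+1}),\qquad
\rho_1=\rho,\qquad \rho_n=\sigma(\varphi_n-\varphi_{n-1})\quad(n\ge2),
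\end{equation}
with boundary values that depend only on the parity of $n$. We prove that, in the limit of a
long chain, adding a particle at position $x$ to any configuration with profile $\rho$
multiplies the leading eigenvector by $e^{\varphi_1(x)}$. The large deviation functionals at
the initial, intermediate and final times follow (theorem \ref{main}). The proof has four steps:
\begin{itemize}
\item Write the leading eigenvector as a modified Bethe vector, near the value of the
parameters where it is a product state.
\item From the off-shell action, build a vector with one auxiliary spin that has no poles and
obeys exchange and reflection equations.
\item Show that for long chains these equations become a boundary value problem for a Riccati
equation, and solve it by a continued fraction made of the layers.
\item Extend the result to all parameters by a Lee--Yang property of the eigenvector.
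\end{itemize}
No assumption on the distribution of the Bethe roots is made.

Section \ref{secModel} defines the process and its transfer matrix. The modified operators
are studied in section \ref{secRep} and the MABA is carried out in section \ref{secMABA}. The
main result is derived in section \ref{secLD} from a proposition proved in section
\ref{secProof}. Section \ref{secConn} compares it with known formulas and section
\ref{secCon} concludes. The system (\ref{layers}) is analyzed in the appendix.

\section{Biased exclusion process and quantum inverse scattering}\label{secModel}

A configuration is $\eta\in\{0,1\}^N$. The occupations of neighboring sites are exchanged at
rate $1$. At site $1$, a particle is created at rate $\rho_a/a$ and removed at rate
$(1-\rho_a)/a$. At site $N$ the rates are $\rho_b/b$ and $(1-\rho_b)/b$. The numbers $a,b>0$
and $\rho_a,\rho_b\in(0,1)$ do not depend on $N$.

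We start from the steady state and weight the trajectories on $[0,T]$ by $e^{\lambda Y_T}$,
where $Y_T$ is the net number of particles that entered at site $1$ and $\lambda$ is real. For
$T\to\infty$ this is the usual way to condition on the value of $Y_T/T$ \cite{CT,DS1}. The
weights evolve in $\cH=(\CC^2)^{\otimes N}$ with the generator
\begin{equation}\label{H}
H=\sum_{k=1}^{N-1}(P_{k,k+1}-1)+\frac{\Pi_a^{(1)}-1}{a}+\frac{\Pi_b^{(N)}-1}{b},\qquad
\Pi_a=\frac{|\alpha\rangle\langle\alpha'|}{\langle\alpha'|\alpha\rangle},\quad
\Pi_b=\frac{|\beta\rangle\langle\beta'|}{\langle\beta'|\beta\rangle}.
\end{equation}
Here $P$ is the permutation, $|\alpha\rangle=(1,e^{\alpha})^t$,
$\langle\alpha'|=(1,e^{-\alpha'})$, and
\begin{equation}\label{phys}
\alpha=\lambda+\log\frac{\rho_a}{1-\rho_a},\quad \alpha'=\lambda,\quad
\beta=\log\frac{\rho_b}{1-\rho_b},\quad \beta'=0 .
\end{equation}
We shall allow arbitrary real values of $(\alpha,\alpha',\beta,\beta')$. Transposing $H$
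replaces them by $(-\alpha',-\alpha,-\beta',-\beta)$.

Let $\Psi$ be the Perron--Frobenius eigenvector of $H$, equal to $1$ on the empty
configuration. Let $\Psi^*$ be that of the transpose, and $\Psi^0$ that of $H$ at $\lambda=0$.
As $T\to\infty$, the biased laws of $\eta$ at times $T$, $T/2$ and $0$ converge to
\begin{equation}\label{laws}
\pi^{\rm fin}\propto\Psi(\eta),\qquad \pi^{\rm mid}\propto\Psi^*(\eta)\Psi(\eta),\qquad
\pi^{\rm ini}\propto\Psi^*(\eta)\Psi^0(\eta).
\end{equation}
We write $\eta^{k\to i}$ for $\eta$ with $\eta_k$ set to $i$, and $\eta^k$ for $\eta$ flipped
at site $k$. The central quantity is the ratio
\begin{equation}
r_k(\eta)=\Psi(\eta^{k\to1})/\Psi(\eta^{k\to0}).
\end{equation}

Following \cite{Skl}, take an auxiliary space $\CC^2$ with label $0$, and set $R(u)=u+P$,
$J_a=2\Pi_a-1$, $J_b=2\Pi_b-1$. The double row monodromy matrix and the transfer matrix are
\begin{align}
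\cU(u)&=R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1)\,(a+uJ_a)_0\,
R_{01}(u+\xi_1)\cdots R_{0N}(u+\xi_N),\label{U}\\
t(u)&=\tr_0\big[(b+(u+1)J_b)_0\;\cU(u)\big].
\end{align}
The inhomogeneities $\xi_k$ are zero, except in the proof of proposition \ref{key}. Then
$t'(0)=4abH+{\rm const}$, and
\begin{equation}\label{unit}
\cU(-u)\,\cU(u)=d(u)d(-u),\qquad d(u)=(u+a)(u+1)^{2N}.
\end{equation}
We also use the notation
\begin{equation}
U=U(u)=u(u+1),\qquad \delta=\alpha-\beta,\qquad \omega=\tr(\Pi_a\Pi_b)-1 .
\end{equation}
The parameter $\omega$ is that of \cite{DDR}. It vanishes at $\delta=0$, where
$\Psi=|\beta\rangle^{\otimes N}$ and $H\Psi=0$.

\section{Representation theory and modified operators}\label{secRep}

In this section and the next, $\alpha'\ne\beta'$ and $\delta$ is a small complex number. In
the auxiliary space we take the basis $e_1=|\beta\rangle$, $e_2=(1,-e^{\beta'})^t$, in which
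\[
J_b=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J_a=\begin{pmatrix}1+2\omega&\kappa\\ *&-1-2\omega\end{pmatrix},\qquad
\cU(u)=\begin{pmatrix}\sA(u)&\sB(u)\\ \sC(u)&\sD(u)\end{pmatrix}.
\]
The entry $\kappa$ is nonzero because $\langle\alpha'|e_2\ne0$. We need three standard
properties of the reflection algebra \cite{Skl}, valid for all $\xi_k$. First, the operators
$\sB(u)$ commute. Second,
\begin{equation}\label{AB}
\sA(u)\sB(v)=\frac{U(u-1)-U(v)}{U(u)-U(v)}\,\sB(v)\sA(u)
+\sB(u)\Big[\frac{(u+v)\,\sA(v)}{U(u)-U(v)}-\frac{\sD(v)}{u+v+1}\Big].
\end{equation}
Third, $\sA+\sD$, $(\sA-\sD)/u$ and $\sB/u$ are polynomials in $U$. The last property puts the
transfer matrix in the modified diagonal form
\begin{equation}\label{tA}
t(u)=c(u)\sA(u)+c(-u-1)\sA(-u-1),\qquad c(u)=\frac{2(u+1)(u+b)}{2u+1}.
\end{equation}
It also shows that $t(u)$ is a polynomial in $U$ with leading term $(2+4\omega)U^{N+1}$, and
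that the modified creation operator $B(u)=\sB(u)/(\kappa u)$ is a polynomial in $U$ with
leading term $U^N$.

The highest weight vector is $\Omega=|\alpha\rangle^{\otimes N}$. The vector
$|\alpha\rangle\otimes\Omega$ is fixed by $J_a$ and by all permutations, so $\cU(u)$ multiplies
it by $d(u)$. Since $|\alpha\rangle$ is proportional to $e_1-(2\omega/\kappa)e_2$, the first
component gives the off-diagonal action
\begin{equation}\label{vac}
\sA(u)\Omega=d(u)\Omega+\frac{2\omega}{\kappa}\,\sB(u)\Omega .
\end{equation}

The next statement is the rational version of the central step of \cite{ABGP}.

\begin{prop}\label{key}
The operator $B(u)$ is invertible for $U\neq0$, and $U^{2N}B(u)^{-1}$ is a monic polynomial of
degree $N$ in $U$.
\end{prop}

\begin{proof}
Restore the $\xi_k$. The matrix that sends $e_1$ to $e_1-(2\omega/\kappa)e_2$ and fixes $e_2$
conjugates $J_a$ to $\left(\begin{smallmatrix}1&\kappa\\0&-1\end{smallmatrix}\right)$, and this
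conjugation preserves upper right entries. As $R$ is $GL_2$ invariant, we may assume, up to a
similarity in $\cH$, that $J_a$ has this form.

Consider the basis $e_{i_1}\otimes\dots\otimes e_{i_N}$ of $\cH$. The diagonal part of $a+uJ_a$
contributes to $B(u)$ an operator that raises the number of factors $e_2$ by one. The entry
$\kappa u$ contributes $L_{11}\hat L_{22}$, where $L$ and $\hat L$ are the two strings of
$R$-matrices in (\ref{U}). Both $L_{11}$ and $\hat L_{22}$ conserve that number, and each of
their off-diagonal terms turns $e_1$ into $e_2$ at the last site that it changes. Hence $B(u)$
is triangular, with diagonal entries
\[
\prod_{k=1}^N\big(U-\xi_k(\xi_k\pm1)\big).
\]
For generic $\xi_k$ these $2^N$ polynomials are distinct, so the commuting operators $B(u)$
have a common eigenbasis, the SoV basis. Each eigenvalue divides
$F=\prod_k(U-\xi_k(\xi_k+1))(U-\xi_k(\xi_k-1))$, so $FB^{-1}$ is a monic polynomial of degree
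$N$. The coefficients of the expansion of $FB^{-1}$ at $U=\infty$ are polynomials in the
$\xi_k$. Those of negative powers therefore vanish at $\xi_k=0$ as well.
\end{proof}

\begin{rmk}
Expand $U^{2N}B(u)^{-1}/\prod_{i=1}^N(U-U(v_i))$ in partial fractions and multiply by
$B(u)B(v_1)\cdots B(v_N)$. This writes a string of $N+1$ creation operators as a wanted term
plus unwanted terms with $N$ operators, which is the form used in \cite{ABGP}.
\end{rmk}

\section{MABA}\label{secMABA}

Let $Q(u)=1+q_1U+\dots+q_NU^N=\prod_i\big(1-U/U(v_i)\big)$. Repeated roots and $q_N=0$ are
allowed. The Bethe vector $\Psi_Q=\prod_iB(v_i)\,\Omega$ is nonzero by proposition \ref{key}.
Put $G(u)=Q(u-1)/Q(u)$, so that $G(u)G(-u)=1$. We define a rational vector $\chi(u)$ by the
off-shell action
\begin{equation}\label{chi}
\sA(u)\Psi_Q+\sB(u)\chi(u)=d(u)G(u)\Psi_Q .
\end{equation}
By (\ref{vac}), (\ref{AB}) and induction on the number of creation operators, \emph{$\chi$ has
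no poles outside the zeros of $Q$}. The same is then true of
\begin{equation}\label{Z}
Z(u)=\frac{(u+b)\chi(u)+(u+1-b)\chi(-u-1)}{2u+1}.
\end{equation}

\begin{prop}\label{bethe}
For each $N$ and for small $\omega$, the inhomogeneous T-Q equation
\begin{equation}\label{TQ}
\Lambda(u)Q(u)=c(u)d(u)Q(u-1)+c(-u-1)d(-u-1)Q(u+1)+4\omega q_NU^{2N+1}
\end{equation}
has a solution, holomorphic in $\omega$, such that $Q=1$ at $\omega=0$ and $\Lambda$ is a
polynomial in $U$ with leading term $(2+4\omega)U^{N+1}$. For small $\delta$, the vector
$\Psi_Q$ is proportional to (the analytic continuation of) $\Psi$, and
\begin{equation}\label{right}
\kappa Z(u)=-2\omega q_N\,Q(u)^{-1}U^{2N}B(u)^{-1}\Psi_Q .
\end{equation}
\end{prop}

\begin{proof}
Write $\mathcal TQ$ for the first two terms on the right of (\ref{TQ}). It is a polynomial in
$U$. The coefficients of $U^{2N+1}$ in (\ref{TQ}) agree, which leaves $2N+1$ equations for
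$2N+1$ unknowns. At $\omega=0$ they are solved by $Q=1$, $\Lambda=\mathcal T1$. For
$1\le j\le N$, the polynomial $\mathcal TU^j-U^j\mathcal T1$ has the nonzero leading term
$4j(j-N-a-b)U^{N+j}$. The Jacobian is thus triangular and invertible, and the implicit function
theorem gives the solution.

From (\ref{tA}), (\ref{chi}) and (\ref{TQ}) we obtain
\[
\frac{1}{2U}B(u)^{-1}\big(\Lambda(u)-t(u)\big)\Psi_Q
=\kappa Z(u)+\frac{2\omega q_N}{Q(u)}\,U^{2N}B(u)^{-1}\Psi_Q .
\]
By proposition \ref{key}, the right side can have poles only at the zeros of $Q$. The left
side can have poles only at $U=0$, where $Q=1$, and it vanishes at infinity. Hence both sides
are zero. This proves (\ref{right}) and shows that $\Psi_Q$ is an eigenvector of $H$. Its
eigenvalue is continuous in $\delta$ and vanishes at $\delta=0$, where $0$ is the simple
Perron--Frobenius eigenvalue. So $\Psi_Q$ is proportional to $\Psi$.
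\end{proof}

The neighborhood of $\delta=0$ in this proposition depends on $N$. We shall only use Taylor
coefficients, in the spirit of the perturbative functional Bethe ansatz \cite{PM}.

\begin{lem}\label{taylor}
One has $q_N=O(\omega^N)$. For each fixed $k$, the coefficient of $\omega^k$ in $G(Ny)$ is a
polynomial in $y$ whose degree and coefficients stay bounded as $N\to\infty$.
\end{lem}

\begin{proof}
Write $\log Q=\sum_k\omega^kS_k$, where the $S_k$ are polynomials in $U$. Then
$G=\exp(-\sum_k\omega^kg_k)$, where $g_k=S_k(u)-S_k(u-1)$ is odd in $y=u/N$. We show by
induction on $k\le N$ that $\deg_US_k\le k$, that is, $\deg g_k\le 2k-1$. The hypothesis at
lower orders gives $q_N=O(\omega^k)$ and $\deg_US_k\le N$.

Put $z=y+1/(2N)$, and let $\mathcal P$ select the even nonnegative powers of $z$ in a Laurent
polynomial. Dividing (\ref{TQ}) by $(Nz)^{2N+2}Q$ gives
$\mathcal P[A_NG]=1+2\omega+O(\omega^{k+1})$, where
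\[
A_N=\Big(1+\frac1{2Nz}\Big)^{2N+1}\Big(1+\frac{2a-1}{2Nz}\Big)\Big(1+\frac{2b-1}{2Nz}\Big)
\]
converges coefficientwise to $e^{1/z}$. At order $k$ this reads
$\mathcal P[A_Ng_k]=\mathcal P[A_Nh_k]-2\cdot\mathbf 1_{k=1}$. Here $h_k$ is a fixed
combination of products of at least two $g_j$ whose indices sum to $k$, so
$\deg h_k\le2k-2$. The map $g\mapsto\mathcal P[A_Ng]$ sends $y^{2j-1}$ to a polynomial with
leading term $N^{-1}(N+a+b-j)z^{2j-2}$, which is nonzero for $j\le N$. This gives
$\deg g_k\le2k-1$. For fixed $k$, the triangular system for $g_k$ has bounded entries and its
diagonal tends to $1$. So $g_k$ is bounded, again by induction.
\end{proof}

From now on we rescale $\Psi_Q$ and $\chi$ so that $\Psi_Q=\Psi$. With
$\hat R(u)=(u+P)/(u+1)$, which satisfies $\hat R(u)\hat R(-u)=1$, we define vectors of
$\CC^2\otimes\cH$ by
\begin{equation}\label{Phi}
\Phi_N(u)=e_1\otimes\Psi+e_2\otimes\chi(u),\qquad
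\Phi_{k-1}(u)=\hat R_{0k}(u)\Phi_k(u)\quad(1\le k\le N).
\end{equation}

\begin{prop}\label{exch}
These vectors satisfy the reflection equation
\begin{equation}\label{left}
\frac{a+uJ_a}{a+u}\,\Phi_0(u)=G(u)\,\Phi_0(-u).
\end{equation}
Given $N$ and a disc in the $u$ plane, all the $\Phi_k$ are holomorphic in this disc when
$\delta$ is small enough.
\end{prop}

\begin{proof}
By (\ref{chi}), $\cU(u)\Phi_N(u)=d(u)G(u)\,(e_1\otimes\Psi+e_2\otimes\tilde\chi)$ for some
vector $\tilde\chi$. Apply $\cU(-u)$ and use (\ref{unit}). The first component is
$\sA(-u)\Psi+\sB(-u)\tilde\chi=d(-u)G(-u)\Psi$, so $\tilde\chi=\chi(-u)$. Thus
$\cU(u)\Phi_N(u)=d(u)G(u)\Phi_N(-u)$, which is equivalent to (\ref{left}).

The zeros of $Q$ leave every bounded set as $\delta\to0$. The only other possible pole of
$\Phi_k$ is $u=-1$. But
$\Phi_k(-u)=\hat R_{0k}(u)\cdots\hat R_{01}(u)\Phi_0(-u)$ is regular at $u=1$, by
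(\ref{left}).
\end{proof}

\section{The large deviation functional}\label{secLD}

The four parameters are again arbitrary real numbers. Let $\cM$ be the set of measurable
profiles $\rho:[0,1]\to[0,1]$ with the weak topology. It is compact and metrizable. The profile
$\rho_\eta$ of a configuration equals $\eta_k$ on $(\frac{k-1}N,\frac kN]$. We complete
(\ref{layers}) by the boundary values
\begin{equation}\label{bc}
\big(\varphi_n(0),\varphi_n(1)\big)=(\alpha,\beta)\ \text{ for odd }n,\qquad
\big(\varphi_n(0),\varphi_n(1)\big)=(\alpha',\beta')\ \text{ for even }n,
\end{equation}
and we put $\Delta_n=\varphi_n(1)-\varphi_n(0)$. The corresponding convex variational problem
with $M$ layers is
\begin{equation}\label{WM}
W_M(\rho)=\min\int_0^1\Big[\big(\rho-\tfrac12\big)\varphi_1
+\sum_{n=1}^{M-1}\log\cosh\frac{\varphi_{n+1}-\varphi_n}{2}
-\sum_{n=1}^{M}\log\frac{\varphi_n'}{\Delta_n}\Big]dx .
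\end{equation}
The minimum is over functions $\varphi_n\in W^{2,\infty}(0,1)$ with the boundary values
(\ref{bc}) and $\varphi_n'/\Delta_n>0$. A layer with $\Delta_n=0$ is taken constant, and its
term in the last sum is omitted. The following lemma is proved in the appendix.

\begin{lem}\label{lay}
For each $\rho\in\cM$, the system (\ref{layers}), (\ref{bc}) has a unique solution
$(\varphi_n[\rho])_{n\ge1}$ with $\varphi_n\in W^{2,\infty}(0,1)$. Moreover:
\begin{enumerate}
\item $\varphi_n$ is constant if $\Delta_n=0$, and
$e^{-|\Delta_n|}\le\varphi_n'/\Delta_n\le e^{|\Delta_n|}$ otherwise.
\item The solution is real analytic in $(\alpha,\alpha',\beta,\beta',\rho)\in
\mathbb R^4\times L^\infty$, and $\rho\mapsto\varphi_1[\rho]$ is continuous from $\cM$ to
$C[0,1]$.
\item The limit
\begin{equation}\label{W}
W(\rho)=\lim_{M\to\infty}\big(W_M(\rho)-W_M(0)\big)
\end{equation}
is reached exponentially fast, uniformly on $\cM$. It is concave and continuous, and
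\begin{equation}\label{dW}
W(\rho)-W(\tilde\rho)=\int_0^1ds\int_0^1(\rho-\tilde\rho)\,
\varphi_1[\tilde\rho+s(\rho-\tilde\rho)]\,dx .
\end{equation}
\end{enumerate}
\end{lem}

The link between the layers and the eigenvector is the following statement, to which section
\ref{secProof} is devoted.

\begin{prop}\label{ratio}
For all $a,b>0$ and all real $\alpha,\alpha',\beta,\beta'$,
\begin{equation}\label{rk}
\lim_{N\to\infty}\ \max_{\eta,\,k}\ \big|\log r_k(\eta)-\varphi_1[\rho_\eta](k/N)\big|=0 .
\end{equation}
\end{prop}

We can now state the main result. Let $W^*$ and $W^0$ be the functionals (\ref{W}) for the
parameters of $\Psi^*$ and $\Psi^0$, and let
$S(\rho)=\int_0^1[\rho\log\rho+(1-\rho)\log(1-\rho)]\,dx$.

\begin{thm}\label{main}
For all $a,b>0$, $\rho_a,\rho_b\in(0,1)$ and $\lambda\in\mathbb R$,
\begin{equation}\label{point}
\lim_{N\to\infty}\ \max_\eta\ \Big|\frac1N\log\Psi(\eta)-W(\rho_\eta)\Big|=0,
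\end{equation}
and likewise for $(\Psi^*,W^*)$ and $(\Psi^0,W^0)$. Under each of the laws (\ref{laws}), the
profile $\rho_\eta$ satisfies a large deviation principle in $\cM$ with speed $N$. The rate
functions are
\begin{equation}\label{rates}
\mathcal F^{\rm fin}=S-W,\qquad \mathcal F^{\rm mid}=S-W-W^*,\qquad
\mathcal F^{\rm ini}=S-W^0-W^*,
\end{equation}
each shifted by the constant that makes its minimum zero. They are strictly convex.
\end{thm}

\begin{proof}
Build $\eta$ from the empty configuration by adding one particle at a time. The map
$(\rho,x)\mapsto\varphi_1[\rho](x)$ is uniformly continuous on $\cM\times[0,1]$. So, by
(\ref{dW}), adding a particle at site $k$ to a configuration $\zeta$ increases $NW$ by
$\varphi_1[\rho_\zeta](k/N)+o(1)$, uniformly in $\zeta$ and $k$. It increases $\log\Psi$ by
$\log r_k(\zeta)$. Summing (\ref{rk}) over at most $N$ steps gives (\ref{point}).

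Under the uniform measure, $\rho_\eta$ satisfies the large deviation principle with rate
$S+\log2$. By (\ref{point}), each law in (\ref{laws}) is obtained from this measure by a weight
$\exp(NV(\rho_\eta)+o(N))$ with $V$ continuous and concave. Varadhan's lemma \cite{DZ} gives
(\ref{rates}), and $S$ is strictly convex.
\end{proof}

\section{Proof of the limit (\ref{rk})}\label{secProof}

In this section, constants never depend on $N$, $\eta$, $\rho$ or the site.

\subsection{A Lee--Yang property}

The first step of the next proof is the theorem of Borcea, Br\"and\'en and Liggett on partial
symmetrization \cite{BBL}. See \cite{LVR} for stability in the presence of reservoirs.

\begin{lem}\label{LY}
For real $\beta,\beta'$, the vector $\Psi$ and the functions $\log r_k(\eta)$ extend
holomorphically to $|{\rm Im}\,\alpha|,|{\rm Im}\,\alpha'|<\pi/2$. On compact subsets of this
domain, for all $j$,
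\begin{equation}\label{infl}
|\log r_j(\eta)|\le C,\qquad \sum_{k\ne j}\big|\log r_k(\eta^j)-\log r_k(\eta)\big|\le C .
\end{equation}
\end{lem}

\begin{proof}
Pair a vector of $\cH$ with the covector $\bigotimes_k(1-z_k,1+z_k)$. This gives a polynomial
$f(z_1,\dots,z_N)$ that is affine in each variable. On a compact set of parameters, choose
$\varrho>1$ below $|\coth(\alpha/2)|$ and $|\coth(\beta/2)|$. Call a vector stable if $f$ has no
zero in the polydisc $|z_k|<\varrho$. Tensor products of $|\alpha\rangle$ and $|\beta\rangle$
are stable. The covectors $\langle\alpha'|$ and $\langle\beta'|$ correspond to points with
$|z|<1$, so contraction with them preserves stability.

The operator $1-p+pP$ with $0\le p\le1$ also preserves stability. Indeed, let $z,w$ be the two
variables on which it acts. Mapping both to the unit disc by the same M\"obius transformation,
we may assume $w=-z$. The polynomial $f(\zeta,-\zeta)$ has degree at most two and no zero in the
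unit disc. So $f(z,-z)/f(-z,z)$ is a product of two numbers with positive real part, and is
not a negative number. The operator $1-p+p\Pi_a$ is obtained by adjoining a site in the state
$|\alpha\rangle/\langle\alpha'|\alpha\rangle$, applying $1-p+pP$, and contracting the new site
with $\langle\alpha'|$. It therefore preserves stability, and so does $1-p+p\Pi_b$.

The exponential of each term of (\ref{H}) has one of these forms. By the Trotter formula and
Hurwitz's theorem, $e^{TH}|\beta\rangle^{\otimes N}$ is stable for $T\ge0$. For any stable
vector, $f$ is proportional to $1+\gamma z_k$ as a function of $z_k$, with
$|\gamma|\le1/\varrho$. Hence $\log r_k=\log\frac{1+\gamma}{1-\gamma}$ is a bounded holomorphic
function of the other $z_j$ in the polydisc, and configurations are the points $z_j=\pm1$.
Normalize $e^{TH}|\beta\rangle^{\otimes N}$ to be $1$ on the empty configuration. It is then
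locally bounded in $(\alpha,\alpha')$, uniformly in $T$, and it converges to $\Psi$ for real
parameters. The theorems of Vitali and Hurwitz give a stable holomorphic extension of $\Psi$,
and the first bound.

The summand in (\ref{infl}) is symmetric in $j$ and $k$, so we may bound
$\sum_k|g(\eta^k)-g(\eta)|$ with $g=\log r_j$. Map the polydisc to the unit polydisc, variable
by variable, so that $\eta$ goes to $0$. Then $\eta^k$ goes to a point of the $k$-th axis, of
modulus $\tau=2\varrho/(1+\varrho^2)<1$. Let $g_{k,n}$ be the Taylor coefficient of $z_k^n$.
Averaging $g$ over $n$-th roots of unity in each variable gives a bounded function of the
$z_k^n$ with linear part $\sum_kg_{k,n}z_k^n$. Cauchy's inequality gives
$\sum_k|g_{k,n}|\le\sup|g|$. The sum is thus at most $\sup|g|\,\tau/(1-\tau)$.
\end{proof}

\subsection{Macroscopic operators}

Until section \ref{secEnd}, we fix real $\beta$ and $\alpha'\neq\beta'$. We let $\delta$ vary in
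a fixed complex disc $|\delta|\le\delta_0<\pi/2$ on which $\kappa\ne0$. A word of length
$n\ge0$ is an operator
\[
O=N^{-n}\sum_{k_1,\dots,k_n=1}^N\gamma(k_1,\dots,k_n)\,E_1^{(k_1)}\cdots E_n^{(k_n)},
\qquad|\gamma|\le1,
\]
where the $E_i$ are matrix units in the occupation basis. For any operator $O$ we write
$\langle O\rangle_\eta=(O\Psi)(\eta)/\Psi(\eta)$.

\begin{lem}\label{words}
There is $C_*\ge1$ such that $|\langle O\rangle_\eta|\le C_*^n$ and
$|\langle O\rangle_{\eta^j}-\langle O\rangle_\eta|\le C_*^n/N$ for every word of length $n$.
\end{lem}

\begin{proof}
Each term $\langle E_1^{(k_1)}\cdots E_n^{(k_n)}\rangle_\eta$ is either zero or a product of
factors $r_{k_i}(\eta^{(i)})^{s_i}$, with $s_i\in\{0,\pm1\}$ fixed by $E_i$. The configuration
$\eta^{(i)}$ depends only on $\eta$ and $k_1,\dots,k_{i-1}$. This gives the first bound.

The terms in which some $k_i$ equals $j$ are a fraction at most $n/N$ of all terms. For the
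others, flipping site $j$ does not affect whether the term vanishes, and changes it by at most
$C^n\sum_i|\log r_{k_i}((\eta^{(i)})^j)-\log r_{k_i}(\eta^{(i)})|$. Sum the $i$-th summand over
$k_i$ first and use (\ref{infl}). The total change is at most $n(C')^n/N$.
\end{proof}

Let $\|O\|_*$ be the infimum of $\sum_i|\gamma_i|C_*^{n_i}$ over all expansions
$O=\sum_i\gamma_iO_i$ in words of lengths $n_i$. A product of words is a word, so this norm is
submultiplicative. Lemma \ref{words} holds for any operator, with $\|O\|_*$ in place of $C_*^n$.

Set $u=Ny$ with $\ell/4\le|y|\le4\ell$. In an entry of an ordered product
$\prod_k(1+P_{0k}/u)$, the coefficient of $y^{-n}$ is a sum of at most $2^n$ words of length
$n$. Such a product is therefore $1+O(1/\ell)$ in norm for large $\ell$, and
$u^{-2N-1}\sB(u)=\kappa+O(1/\ell)$. We fix $\ell\ge1$ so large that the Neumann series for the
inverse converges. Then
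\begin{equation}\label{bounded}
u^{2N+1}\sB(u)^{-1},\qquad u^{-2N-1}\sA(u),\qquad\text{and the entries of }\
\hat R_{0,k+1}(u)\cdots\hat R_{0N}(u)
\end{equation}
have bounded norms on this annulus.

\subsection{The Riccati problem}

Let $\mathbb A$ be the Banach algebra of series $f=\sum_{j\ge0}f_jy^j$ with norm
$\|f\|=\sum_j|f_j|\ell^j$, and let $Df=(f-f(0))/y$. Let $j_a$ and $j_b$ be the M\"obius maps by
which $J_a$ and $J_b$ act on the slope $m$ of a vector $(1,m)^t$. They are the involutions with
fixed points $e^\alpha,-e^{\alpha'}$ and $e^\beta,-e^{\beta'}$. For $\rho\in\cM$, consider
\begin{gather}
y\,\partial_xm=(m-r)+\frac{\rho(x)}{r}\,(m-r)^2,\qquad r=m(x,0),\label{ric}\\
m(0,-y)=j_a\big(m(0,y)\big),\qquad m(1,-y)=j_b\big(m(1,y)\big).\label{ricbc}
\end{gather}
An \emph{$\epsilon$-solution} is a Lipschitz map $x\mapsto m(x,\cdot)\in\mathbb A$ with
$\|m-e^\beta\|\le C_0|\delta|$ that satisfies these equations, the first one almost everywhere,
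up to errors of norm at most $\epsilon$. Here $C_0$ is any given constant, and the smallness of
$\delta$ below may depend on it.

\begin{lem}\label{stab}
For small $\delta$, two $\epsilon$-solutions with the same $\rho$ differ by $O(\epsilon)$.
\end{lem}

\begin{proof}
Let $w$ be their difference and $E=|\delta|\sup_x\|w(x)\|+\epsilon$. Equation (\ref{ric}) gives
$\partial_xw=Dw+O(E)$, so $w(x)=e^{xD}w(0)+O(E)$. The derivatives of $j_a$ and $j_b$ are
$-1+O(\delta)$ at distance $O(\delta)$ from $e^\beta$. By (\ref{ricbc}), the even parts of
$w(0)$ and $w(1)$ are thus $O(E)$. Since $D$ reverses parity, it follows that
$\sinh(D)\,w_{\rm odd}(0)=O(E)$. Now $\|D\|\le1$, so the series $\sinh(D)/D$ differs from the
identity by at most $\sinh1-1<1$ and is invertible. Also $\|Df\|=\|f\|/\ell$ for odd $f$. Hence
$\sup_x\|w(x)\|\le CE$, and the term with $|\delta|$ can be absorbed in the left side.
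\end{proof}

We now produce one approximate solution from the Bethe vector and another from the layers.

\begin{lem}\label{micro}
Fix $\nu\ge1$. For large $N$, for $|\delta|\le\delta_\nu$ and for every $\eta$, there is an
$\epsilon$-solution with $\rho=\rho_\eta$ such that $|m(k/N,0)-r_k(\eta)|\le\epsilon$ for all
$k$, where $\epsilon=C_\nu(|\delta|^{\nu+1}+1/N)$.
\end{lem}

\begin{proof}
Let $G_\nu$ be the Taylor polynomial of order $\nu$ of $G$ in $\omega$. In (\ref{Z}) and
(\ref{Phi}), replace $\chi$ by $\sB(u)^{-1}\big(d(u)G_\nu(u)-\sA(u)\big)\Psi$. The resulting
vectors $\tilde Z$, $\tilde\Phi_k$ are holomorphic on the whole disc $|\delta|\le\delta_0$. They
agree with $Z$, $\Phi_k$ through order $\delta^\nu$. Put
\[
\psi_k(y)=\tilde\Phi_k(Ny)(\eta)/\Psi(\eta)\in\CC^2,
\]
with components $\psi_k^0,\psi_k^1$ in the occupation basis. By (\ref{bounded}) and lemmas
\ref{taylor} and \ref{words}, $\psi_k$ is bounded on the annulus, and it changes by $O(1/N)$
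when one site of $\eta$ is flipped. At $\delta=0$ we have $\psi_k=e_1$ and $r_k=e^\beta$. By the
Schwarz lemma in $\delta$, both $r_k$ and $m_k=\psi_k^1/\psi_k^0$ are $e^\beta+O(\delta)$ for
$|\delta|\le\delta_\nu$.

The component $i$ of $(P_{0k}\tilde\Phi_k)(\eta)$ is the component $\eta_k$ of
$\tilde\Phi_k(\eta^{k\to i})$. After division by $\Psi(\eta)$, it equals
$r_k^{\,i-\eta_k}\psi_k^{\eta_k}+O(1/N)$. The recursion (\ref{Phi}) thus reads
\[
\psi^i_{k-1}=\psi^i_k+\frac{r_k^{\,i-\eta_k}\psi_k^{\eta_k}-\psi_k^i}{Ny}+O(N^{-2}).
\]
Taking the ratio of the two components, we find
\begin{equation}\label{disc}
Ny\,(m_k-m_{k-1})=(m_k-r_k)+\frac{\eta_k}{r_k}(m_k-r_k)^2+O(1/N).
\end{equation}

Consider the following quantities:
\begin{itemize}
\item the negative Laurent parts in $y$ of $m_k$ and of $N(m_k-m_{k-1})$;
\item the difference of the two sides of (\ref{left}), written with $\psi_0$ and $G_\nu$;
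\item the ratio $\tilde Z(Ny)(\eta)/\Psi(\eta)$.
\end{itemize}
They are holomorphic in $\delta$, and bounded uniformly in $N$ for $\ell/2\le|y|\le2\ell$. For
$N\ge\nu$ they vanish to order $\nu+1$ at $\delta=0$, by proposition \ref{exch}, equation
(\ref{right}) and lemma \ref{taylor}. By the Schwarz lemma they are $O(\delta^{\nu+1})$,
uniformly in $N$.

In the second quantity, $(a+uJ_a)/(a+u)=J_a+O(1/N)$. The third one is, up to $O(1/N)$, the even
part of the $e_2$ component of $\psi_N$, whose $e_1$ component is $1$. Here the shift from
$-u-1$ to $-u$ is controlled by Cauchy's inequality. Hence $m_0$ and $m_N$ satisfy
(\ref{ricbc}) up to $O(\epsilon)$.

Replace each $m_k$ by its nonnegative Laurent part, which lies in $\mathbb A$. Equations
(\ref{disc}) and (\ref{ricbc}) then hold in $\mathbb A$ up to $O(\epsilon)$. At $y=0$, equation
(\ref{disc}) gives $(m_k(0)-r_k)(1+O(\delta))=O(\epsilon)$. We may therefore replace $r_k$ by
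$m_k(0)$ in (\ref{disc}). The piecewise linear interpolation of the $m_k$ is the required
function.
\end{proof}

\begin{lem}\label{macro}
Fix $\nu\ge1$. For small real $\delta\ne0$ and every $\rho\in\cM$, there is an
$O(\delta^{2\nu})$-solution with $m(x,0)=\exp\varphi_1[\rho](x)$.
\end{lem}

\begin{proof}
Put $F_n=(-1)^{n-1}e^{\varphi_n}$, $c_1=\rho/F_1$ and $c_n=1/(F_n-F_{n-1})$ for $n\ge2$. Then
$F_n'\neq0$, and (\ref{layers}) becomes
\begin{equation}\label{toda}
F_n''=(F_n')^2(c_n-c_{n+1}).
\end{equation}
Let $(\mathrm R_n)$ be the equation $y\,m_n'=(m_n-F_n)+c_n(m_n-F_n)^2$. We relate consecutive
functions by
\begin{equation}\label{cf}
\frac1{m_n-F_n}=\frac1{yF_n'}+\frac1{m_{n+1}-F_n}.
\end{equation}
In the variables $z=1/(m_n-F_n)$ and $w=1/(m_{n+1}-F_n)$, the equations $(\mathrm R_n)$ and
$(\mathrm R_{n+1})$ are
\[
z'=F_n'z^2-(z+c_n)/y,\qquad w'=F_n'w^2+(w-c_{n+1})/y .
\]
By (\ref{toda}), the substitution $z=w+1/(yF_n')$ turns one into the other. So, for an arbitrary
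function $m_{n+1}$, the error in $(\mathrm R_n)$ equals the error in $(\mathrm R_{n+1})$ times
$\partial m_n/\partial m_{n+1}$.

For odd $n$, two steps of (\ref{cf}) give
\[
m_n=F_n+\frac{yF_n'}{1+yF_n'\,g},\qquad
g=\frac{m_{n+2}-F_{n+1}+yF_{n+1}'}{(F_{n+1}-F_n)(m_{n+2}-F_{n+1})+yF'_{n+1}(m_{n+2}-F_n)} .
\]
By lemma \ref{lay}, $F_n=e^\beta+O(\delta)$ and $F_n'=O(\delta)$, while $F_{n+1}$ is negative
and bounded in $C^1$. If $m_{n+2}=e^\beta+O(\delta)$ in $\mathbb A$, the denominator of $g$ is
$-(e^\beta-F_{n+1})^2+O(\delta)$, which is invertible. Then $m_n=e^\beta+O(\delta)$ and
$\partial m_n/\partial m_{n+2}=O(\delta^2)$ in $\mathbb A$. Starting from
$m_{2\nu+1}=F_{2\nu+1}$, we obtain a function $m_1$ with $m_1(x,0)=F_1(x)$ that solves
(\ref{ric}) up to $O(\delta^{2\nu})$.

At $x=0$, the numbers $F_n$ and $F_{n+1}$ are the fixed points of $j_a$. In the coordinate
$1/(m-F_n)-1/(F_{n+1}-F_n)$, the map $j_a$ is a change of sign and (\ref{cf}) adds an odd
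function of $y$. The first condition (\ref{ricbc}) thus passes from $m_{n+1}$ to $m_n$, and it
holds for $m_{2\nu+1}$. The same argument applies at $x=1$.
\end{proof}

\begin{rmk}
Equation (\ref{toda}) is a known lattice of Toda type, the chain of B\"acklund transformations
of the classical Heisenberg magnet, see \cite{ASY}.
\end{rmk}

\subsection{End of the proof}\label{secEnd}

Lemmas \ref{stab}, \ref{micro} and \ref{macro} give, for $\alpha'\ne\beta'$, for every $\nu$ and
for all small real $\delta\neq0$,
\begin{equation}\label{flat}
\limsup_{N\to\infty}\ \max_{\eta,k}\ \big|\log r_k(\eta)-\varphi_1[\rho_\eta](k/N)\big|
\le C_\nu|\delta|^{\nu+1}.
\end{equation}
Take any sequence $(N,\eta,k)$ with $N\to\infty$. Along a subsequence, $\rho_\eta\to\rho$ and
$k/N\to x$. By lemma \ref{LY} and Montel's theorem, we may also assume that $\log r_k(\eta)$
converges locally uniformly to a holomorphic function $f(\alpha,\alpha')$. By lemma \ref{lay},
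$\varphi_1[\rho_\eta](k/N)\to\varphi_1[\rho](x)$ for all real parameters, and
$f-\varphi_1[\rho](x)$ is real analytic on $\mathbb R^2$. For $\alpha'\ne\beta'$, (\ref{flat})
shows that this difference vanishes to all orders at $\alpha=\beta$. It therefore vanishes for
all $\alpha$, and by continuity also for $\alpha'=\beta'$. As the sequence was arbitrary, this
proves (\ref{rk}). \qed

\section{Connection with the DLS functional and the MFT}\label{secConn}

In this section the parameters are given by (\ref{phys}).

\subsection{Connection with the DLS functional}

At $\lambda=0$ the even layers vanish, so the first layer decouples from the others in
(\ref{WM}). For $\rho_a\neq\rho_b$, the substitution $F=\sigma(\varphi_1)$ gives, up to a constant,
\[
S(\rho)-W^0(\rho)=\max_F\int_0^1\Big[\rho\log\frac\rho F+(1-\rho)\log\frac{1-\rho}{1-F}
+\log\frac{F'}{\rho_b-\rho_a}\Big]dx,
\]
where $F$ is monotone from $\rho_a$ to $\rho_b$. This is the formula of \cite{DLS}, which was
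not used in the proof.

\subsection{Connection with the stationary solution of the MFT}

The stationary equations of the MFT for a density $\rho\in(0,1)$ and its conjugate field $h$
are \cite{MFT,ILW}
\[
\big(\rho'-2\rho(1-\rho)h'\big)'=0,\qquad h''+(1-2\rho)(h')^2=0,
\]
where $\rho$ goes from $\rho_a$ to $\rho_b$ and $h$ from $-\lambda$ to $0$. They say exactly that
$\varphi_{\rm odd}=\log\frac{\rho}{1-\rho}-h$ and $\varphi_{\rm even}=-h$ form a solution of
(\ref{layers}), (\ref{bc}) with period two in $n$. The layers of the transposed problem are then
$-\varphi_{\rm even},-\varphi_{\rm odd},\dots$, so the two first layers add up to
$\log\frac\rho{1-\rho}$. By (\ref{dW}) and convexity, this profile, which is the one given by the
additivity principle \cite{BD}, is the unique minimizer of $\mathcal F^{\rm mid}$.

\subsection{Connection with the expansion of Derrida, Dou\c cot and Roche}

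The minimizer of $\mathcal F^{\rm fin}$ is also explicit. Define $\theta^2\in(-\infty,\pi^2)$ by
$\cos\theta=1+2\omega$.

\begin{prop}
The typical profile at the final time is
\begin{equation}\label{prof}
\bar\rho(x)=\rho_b+\frac{\sigma(\alpha)-\rho_b}{\pi(1-\cos\theta)}
\int_{-1}^1\sinh\big((1-x)\theta s\big)\sin\big(\theta\sqrt{1-s^2}\big)\frac{ds}{s},
\end{equation}
where the value at $\theta=0$ is defined by continuity.
\end{prop}

\begin{proof}
By convexity, it suffices to show that $\bar\rho=\sigma(\varphi_1[\bar\rho])$. Let
$\lambda\ne0$ and let $\delta$ be small. Use the variable $n=m/(1+m)$. When $\rho(x)=n(x,0)$,
equation (\ref{ric}) is $\partial_xn=Dn$. In this variable $j_b(n)=2\rho_b-n$, and $j_a$ has the
fixed points $\sigma(\alpha)$ and $n_*=1/(1-e^{-\lambda})$. With
$\gamma=(\sigma(\alpha)-n_*)/2$, the definition of $\omega$ gives
$\sigma(\alpha)-\rho_b=\gamma(1-\cos\theta)$.

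Put $p=y^{-1}\sqrt{1-\theta^2y^2}$, and let $w$ be the nonnegative Laurent part of $\sinh p$. It
is odd and $O(\delta)$. The function $n=\rho_b+\gamma\,e^{-(1-x)D}w$ solves $\partial_xn=Dn$ and
the condition at $x=1$. Since $e^p-w$ is a series in $1/y$ with constant term $\cos\theta$, we
have $e^{-D}w=e^{p-1/y}-\cos\theta$. In the coordinate $\zeta=(n-\rho_b)/\gamma+\cos\theta$, the
map $j_a$ is $\zeta\mapsto1/\zeta$. As $p-1/y$ is odd, the condition at $x=0$ holds too.

The constant term of $e^{-(1-x)D}w$ is that of $-\sinh((1-x)/y)\sinh p$. Collapsing the contour
on the cut of $p$ shows that $n(x,0)$ is (\ref{prof}). By lemmas \ref{stab} and \ref{macro},
$\bar\rho-\sigma(\varphi_1[\bar\rho])$ vanishes to all orders at $\delta=0$. This difference is
real analytic in $\alpha$ as long as $0<\bar\rho<1$, and its vanishing keeps $\bar\rho$ between
$\sigma(\alpha)$ and $\rho_b$. So it vanishes for all $\alpha$. The case $\lambda=0$ follows by
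continuity.
\end{proof}

Expanding (\ref{prof}) gives
\[
\frac{\bar\rho(x)-\rho_b}{\sigma(\alpha)-\rho_b}
=(1-x)\Big[1-\omega\,\frac{x(x-2)}6+\omega^2\,\frac{x(3x^3-12x^2+28x-32)}{180}+O(\omega^3)\Big].
\]
These terms agree with equation (6.26) of \cite{DDR}, which was obtained from the hierarchy of
correlation functions.

\section{Conclusion}\label{secCon}

We have obtained the large deviation functional of the density of the open SSEP for an arbitrary
bias on the current, together with the asymptotics of every component of the leading
eigenvectors. The single auxiliary profile of the steady state is replaced by a semi-infinite
integrable chain of profiles. The MABA supplies the information that the eigenvalue alone does
not contain: the absence of poles in the vectors $\Phi_k$, which closes the Riccati equation.

We expect the layers to be the macroscopic form of the iterated matrix products of \cite{Laz},
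but we have not proved this. It would also be of interest to treat the weakly asymmetric
process, for which the XXZ construction of \cite{ABGP} is the natural starting point, and
observation times of order $N^2$ \cite{SS}, where excited Bethe vectors contribute.

\appendix

\section{The layer equations}

We prove lemma \ref{lay}. The arguments for existence and uniqueness apply equally to the
system truncated at $n=M$ by setting $\rho_{M+1}=\frac12$.

\emph{A priori bounds.} We have $|\rho_n-\rho_{n+1}|\le1$. Read as a linear equation for
$\varphi_n'$, (\ref{layers}) shows that $\varphi_n'$ vanishes either everywhere or nowhere. In
the second case $|(\log|\varphi_n'|)'|\le|\varphi_n'|$, so the oscillation of
$\log|\varphi_n'|$ is at most $|\Delta_n|$. Since $\varphi_n'$ takes the value $\Delta_n$, this
gives (1). All solutions are therefore bounded in $X=\ell^\infty(W^{2,\infty})$, uniformly in
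$\rho$ and locally uniformly in the boundary values.

\emph{Linearization.} The map
$(\varphi,\rho)\mapsto\big(-\varphi_n''+(\varphi_n')^2(\rho_n-\rho_{n+1})\big)_n$ is real
analytic from $X\times L^\infty$ to $\ell^\infty(L^\infty)$. Its derivative in $\varphi$, and
any average of this derivative along a segment, has the form
\[
(\mathcal Lw)_n=-w_n''+b_nw_n'+d_n^-(w_n-w_{n-1})+d_n^+(w_n-w_{n+1}),
\]
with uniformly bounded coefficients, $d_n^\pm\ge0$ and $d_1^-=0$. Put $d_n=d_n^-+d_n^+$, and let
$\Gamma_n$ be the inverse of $-\partial^2+b_n\partial+d_n$ with zero boundary values. By the
maximum principle, $\Gamma_n$ is positive and uniformly bounded from $L^\infty$ to
$W^{2,\infty}$. The function $1-\Gamma_nd_n$ solves the homogeneous equation with boundary
values $1$, and $e^{-Kx}$ is a subsolution for a large constant $K$. Hence
$\Gamma_nd_n\le\vartheta=1-e^{-K}<1$. For zero boundary values, $\mathcal Lw=f$ is the fixed
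point equation $w_n=\Gamma_n(d_n^-w_{n-1}+d_n^+w_{n+1}+f_n)$, which is a contraction in the
supremum norm. So $\mathcal L$ is invertible, and, with $w_0=0$,
\begin{equation}\label{contr}
\|w_n\|_\infty\le\vartheta\max\big(\|w_{n-1}\|_\infty,\|w_{n+1}\|_\infty\big)
\quad\text{whenever }(\mathcal Lw)_n=0 .
\end{equation}

\emph{Existence, uniqueness and regularity.} The difference of two solutions satisfies
$\mathcal Lw=0$, so it vanishes. For existence, multiply the boundary values by $s\in[0,1]$. At
$s=0$ the solution is $\varphi=0$. The set of $s$ for which a solution exists is open, by the
implicit function theorem. It is closed, by the a priori bounds and a diagonal extraction in
$C^1$. The analytic implicit function theorem gives the analyticity. If $\rho^j\to\rho$ weakly,
the same extraction gives limits that solve the system for $\rho$, because (\ref{layers}) is
affine in $\rho$. Uniqueness then completes the proof of (2).

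\emph{The functional.} The truncated system is the Euler--Lagrange system of the convex problem
(\ref{WM}), so its solution $\varphi^M[\rho]$ is a minimizer. The difference
$w=\varphi^M-\varphi$ satisfies (\ref{contr}) for $n<M$. Thus
$\max_{n\le j}\|w_n\|_\infty\le\vartheta\max_{n\le j+1}\|w_n\|_\infty$ for $j<M$, and
$\|\varphi_1^M-\varphi_1\|_\infty\le C\vartheta^{M-1}$. As a minimum of affine functions of
$\rho$, the functional $W_M$ is concave, with supergradient $\varphi_1^M[\rho]$. It therefore
satisfies (\ref{dW}) with $\varphi_1^M$ in place of $\varphi_1$. Letting $M\to\infty$ gives
(\ref{W}), (\ref{dW}) and the concavity of $W$. Its continuity follows from (\ref{dW}) with
$\tilde\rho=0$ and from (2). \qed

\end{document}
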